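\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oneb}{\bar 1}
\newcommand{\db}{\bar\partial_b}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title[Embeddability and approximate transverse symmetry]{Global embeddability of CR $3$-manifolds\\ with an approximate transverse symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Jacobowitz, a CR $3$-manifold is locally embeddable precisely when it locally carries a complex vector field which preserves the antiholomorphic tangent bundle and is transverse to the CR distribution. We determine the sharp angle below which this criterion becomes global. If the transverse component of such a vector field on a compact strictly pseudoconvex CR $3$-manifold takes its values in a sector of opening less than $\pi$, then the manifold embeds in some $\CC^N$, and in $\CC^2$ if it is simply connected. For every opening greater than $\pi$ the conclusion fails, already for a real analytic structure on $S^3$. The case of opening zero is Lempert's embedding theorem for CR manifolds with transverse symmetry. Our main tool is an integral identity for eigenfunctions of the Kohn Laplacian, which prevents the eigenvalues from accumulating at zero. The embedding in $\CC^N$ is also obtained for weakly pseudoconvex structures of finite type.
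\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global embedding problem for compact CR $3$-manifolds. Recall that a compact CR manifold $M$ is \emph{embeddable} if its smooth CR functions embed it in some $\CC^N$. Boutet de Monvel \cite{BdM} proved that strictly pseudoconvex structures are always embeddable in dimensions five and higher, and Rossi's example \cite{Rossi,Burns} shows that this is false in dimension three. There, embeddability is equivalent to the closed range property of $\db$ \cite{Burns,Kohn85,Kohn86}, and it fails exactly when the positive eigenvalues of the Kohn Laplacian accumulate at zero \cite{BE}. Small deformations of the standard sphere and of circle bundles have been studied in depth \cite{BE,Epstein,Lempert92,Bland,CE-deformations}. Away from the perturbative setting, few geometric conditions are known to imply embeddability. Two principal ones are the existence of a transverse CR action of $\mathbb{R}$, due to Lempert \cite{Lempert92}, and the nonnegativity of the CR Paneitz operator together with the positivity of the CR Yamabe constant, due to Chanillo, Chiu and Yang \cite{CCY}.

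The local counterpart of Lempert's theorem is the embeddability of CR structures with a transverse symmetry \cite{BRT}. Jacobowitz \cite{Jacobowitz} turned this into a necessary and sufficient condition by allowing the symmetry to be complex. Let $H\subset TM$ be the CR distribution, with $\CC H=T^{1,0}\oplus T^{0,1}$. We call a section $V$ of $\CC TM$ a \emph{complex CR vector field} if
\[
[V,\Gamma(T^{0,1})]\subset\Gamma(T^{0,1}),
\]
and we call it \emph{transverse} if it nowhere lies in $\CC H$. Jacobowitz's theorem says that $M$ is embeddable near a point if and only if there is a transverse complex CR vector field near that point.

The problem we consider is when a transverse complex CR vector field defined on all of $M$ forces $M$ to be globally embeddable. Some restriction is needed, as one sees from nonembeddable structures with torus symmetry (cf.\ Barrett \cite{Barrett}). On the other hand, asking that the field be real is very restrictive, since a generic hypersurface in $\CC^2$ has no infinitesimal symmetries. We measure the distance from the real case as follows.

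\begin{definition}
Let $\theta$ be a nowhere vanishing real $1$-form with kernel $H$, and let $V$ be a transverse complex CR vector field. The \emph{potential} of $V$ is the function $f=\theta(V)$. The \emph{aperture} of $V$ is the infimum of the opening angles of the sectors in $\CC$ with vertex $0$ which contain $f(M)$.
\end{definition}

\begin{remark}
(i) All our manifolds are connected, so the aperture is independent of $\theta$. On a compact manifold it is less than $\pi$ if and only if some constant multiple of $V$ satisfies $\re f>0$.\\
(ii) A transverse infinitesimal CR automorphism has aperture $0$.\\
(iii) On the boundary of a bounded domain in $\CC^2$, any holomorphic vector field whose real part points strictly inward gives a field of aperture less than $\pi$; see Lemma~\ref{lem:ambient}. Every strictly star-shaped domain is an example.
\end{remark}

\begin{theorem}\label{thm:main}
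Let $M$ be a compact strictly pseudoconvex CR $3$-manifold. If $M$ admits a transverse complex CR vector field of aperture less than $\pi$, then $M$ is embeddable.
\end{theorem}

No assumption is made on the curvature or the topology of $M$, or on its proximity to an embeddable structure. The constant $\pi$ is optimal.

\begin{theorem}\label{thm:sharp}
There is a nonembeddable, real analytic, strictly pseudoconvex CR structure on $S^3$ which admits, for every $\epsilon>0$, a transverse complex CR vector field of aperture less than $\pi+\epsilon$.
\end{theorem}

Once an embedding is available we can identify the manifolds in Theorem~\ref{thm:main}. In particular we obtain an intrinsic condition for embeddability in $\CC^2$.

\begin{theorem}\label{thm:structure}
For a compact strictly pseudoconvex CR $3$-manifold $M$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ admits a transverse complex CR vector field of aperture less than $\pi$.
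\item[(ii)] $M$ is CR equivalent to the boundary of a relatively compact strictly pseudoconvex domain $\Omega$ in a weighted homogeneous normal affine surface $Y$, and there is a holomorphic vector field near $\overline\Omega$ whose real part points strictly inward along $\partial\Omega$.
\end{itemize}
If these conditions hold and $M$ is simply connected, then one may take $Y=\CC^2$.
\end{theorem}

Near the standard sphere, and more generally near any star-shaped hypersurface, our condition is necessary as well as sufficient.

\begin{corollary}\label{cor:iff}
Let $M_0\subset\CC^2$ be a compact strictly pseudoconvex hypersurface transverse to the radial vector field. A CR structure on $M_0$ which is sufficiently $C^\infty$ close to the induced one is embeddable if and only if it admits a transverse complex CR vector field of aperture less than $\pi$.
\end{corollary}

\begin{remark}
(i) We do not decide the case in which the aperture equals $\pi$. Nor does our condition characterize embeddability in general. It passes to finite covers, so it fails for the embeddable quotient of Rossi's sphere by $\pm1$.\\
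(ii) A sign condition on the real part of a complex potential also occurs in the work of Curry and Ebenfelt \cite{CE-deformations}. There it serves to propagate an embedding along a family of CR structures whose initial member is embedded. In Theorem~\ref{thm:main} no embedded structure is given.
\end{remark}

Strict pseudoconvexity can be relaxed, at the cost of a less elementary proof.

\begin{theorem}\label{thm:finite-type}
Let $M$ be a compact pseudoconvex CR $3$-manifold of finite type which admits a transverse complex CR vector field of aperture less than $\pi$. Then $\db$ has closed range in $L^2$, and $M$ is embeddable.
\end{theorem}

Theorem~\ref{thm:main} is a consequence of the following identity. Here $\nabla$ is the Tanaka-Webster connection of $\theta$ and $R$ is its scalar curvature. Components refer to a unitary frame, and integrals are taken with respect to $\theta\wedge d\theta$.

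\begin{theorem}\label{thm:identity}
Let $f=\theta(V)$, where $V$ is a complex CR vector field on a compact strictly pseudoconvex CR $3$-manifold with positive contact form $\theta$. Let $h$ be a smooth function with $\db^*\db h=\mu h$, where $\mu>0$, and put $\beta=\mu^{-1/2}\nabla_{\oneb}h$. Then
\begin{equation}\label{eq:identity}
\begin{split}
\int_M f\big(|\nabla_1h|^2+|\nabla_{\oneb}\beta|^2\big)
&=\int_M f\big(\mu|h|^2+(\mu-R)|\beta|^2\big)\\
&\quad-\int_M\big(2f_{\oneb}\,\bar h\,\nabla_1h+f_1\,\bar\beta\,\nabla_{\oneb}\beta+\mu^{1/2}f_{\oneb}\,h\bar\beta\big).
\end{split}
\end{equation}
\end{theorem}

The left hand side contains precisely the two horizontal derivatives which the eigenvalue equation does not control, and they enter with the same weight. The use of a complex potential with restricted argument as the weight in an integral identity is due to Curry and Ebenfelt \cite{CE}, who applied it to the Cartan curvature of obstruction flat structures. The exclusion of small eigenvalues by a Bochner formula is the method of \cite{CCY}, and for $f=1$ the identity \eqref{eq:identity} is the Bochner formula of the torsion free case.

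\subsection{Outline of the Paper}
Section~\ref{sec:background} fixes notation and states the facts about the Kohn Laplacian that we use. Theorem~\ref{thm:identity} is proved in Section~\ref{sec:identity}. Section~\ref{sec:embedded} treats complex CR vector fields on embeddable manifolds, and Section~\ref{sec:example} constructs the sphere of Theorem~\ref{thm:sharp}. The remaining statements above are proved in Section~\ref{sec:proofs}.

\section{Pseudoconvex CR $3$-manifolds}\label{sec:background}

A CR $3$-manifold is a smooth connected $3$-manifold $M$ with a rank two subbundle $H\subset TM$ and a complex structure $J$ on $H$. The eigenbundles of $J$ for $i$ and $-i$ are $T^{1,0}$ and $T^{0,1}$. The structure is \emph{pseudoconvex} if $H=\ker\theta$ for a real $1$-form $\theta$ with $d\theta(X,JX)\geq0$ for all $X\in H$. We call such a form \emph{positive}. The structure is \emph{strictly pseudoconvex} if the inequality is strict for $X\neq0$, and of \emph{finite type} if the sections of $H$ and their iterated brackets span $TM$.

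\subsection{Pseudohermitian calculus}
Let $M$ be strictly pseudoconvex, with positive contact form $\theta$ and Reeb field $T$. Choose a local frame $Z_1$ of $T^{1,0}$ with $d\theta(Z_1,Z_{\oneb})=i$, where $Z_{\oneb}=\overline{Z_1}$. We write $\nabla_0,\nabla_1,\nabla_{\oneb}$ for the components of the Tanaka-Webster covariant derivative along $T,Z_1,Z_{\oneb}$, and we abbreviate $f_1=\nabla_1f$ and $f_{\oneb}=\nabla_{\oneb}f$. The pseudohermitian torsion is $A_{11}=\overline{A_{\oneb\oneb}}$. A $(0,1)$-form, that is, a section of $(T^{0,1})^*$, is identified with its component $\beta=\beta(Z_{\oneb})$. For a function $h$ and a $(0,1)$-form $\beta$ one has \cite{Lee}
\begin{align}
\nabla_1\nabla_{\oneb}h-\nabla_{\oneb}\nabla_1h&=-i\nabla_0h,\label{eq:comm1}\\
\nabla_{\oneb}\nabla_0h-\nabla_0\nabla_{\oneb}h&=A_{\oneb\oneb}\nabla_1h,\label{eq:comm2}\\
\nabla_1\nabla_{\oneb}\beta-\nabla_{\oneb}\nabla_1\beta&=-i\nabla_0\beta+R\beta.\label{eq:comm3}
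\end{align}
When $M$ is compact, $\nabla_1$ and $\nabla_{\oneb}$ may be integrated by parts against $\theta\wedge d\theta$ with no extra terms.

\subsection{The Kohn Laplacian}
Let $M$ be compact and pseudoconvex, and let $\db h=dh|_{T^{0,1}}$. Fix a volume form and a Hermitian metric on $T^{0,1}$. In the strictly pseudoconvex case we use those determined by $\theta$, so that $\db h=\nabla_{\oneb}h$ and $\db^*\beta=-\nabla_1\beta$. We denote the $L^2$ inner product and norm by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and the Sobolev norms by $\|\cdot\|_s$. The minimal and maximal closed extensions of $\db$ agree by Friedrichs' lemma, and they define the nonnegative self-adjoint operators
\[
\Box^0=\db^*\db,\qquad \Box^1=\db\db^*.
\]
By the spectral theorem, $\db$ has closed range if the spectrum of $\Box^0$ meets $(0,1]$ in a finite set.

For strictly pseudoconvex $M$ we use three known results.
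\begin{itemize}
\item[(A)] The spectrum of $\Box^0$ in $(0,\infty)$ consists of isolated eigenvalues of finite multiplicity, with smooth eigenfunctions \cite[Theorem 1.3]{BE}.
\item[(B)] For smooth functions, $\|h\|_{1/2}^2\leq C\big(\|\nabla_1h\|^2+\|\nabla_{\oneb}h\|^2+\|h\|^2\big)$ \cite{RS}.
\item[(C)] If $\db$ has closed range in $L^2$, then $M$ is embeddable \cite{BdM,Burns,Kohn85}.
\end{itemize}
Statement (C) was extended to pseudoconvex structures of finite type by Christ \cite{Christ89}.

For Theorem~\ref{thm:finite-type}, and only there, we also use the microlocal subellipticity of the Kohn Laplacians \cite{Kohn85}; see also \cite{Christ88}. Let $\Sigma^{\pm}=\{\pm t\theta:t>0\}\subset T^*M\setminus0$, where $\theta$ is positive.
\begin{itemize}
\item[(D)] If $M$ is compact, pseudoconvex and of finite type, there is an $\epsilon>0$ with the following property. If $v$ is a distribution, $\eta\notin\Sigma^+$ is a nonzero covector, and $\Box^0v$ is microlocally in $H^s$ at $\eta$, then $v$ is microlocally in $H^{s+\epsilon}$ at $\eta$. The same holds for $\Box^1$ at nonzero covectors $\eta\notin\Sigma^-$.
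\end{itemize}
Our sign convention is that $-iV$ has principal symbol $\eta(V)$, for any vector field $V$.

\subsection{Complex CR vector fields}
A complex CR vector field $V$ acts on $(0,1)$-forms by
\[
(\Lie_V\beta)(\bar Z)=V\big(\beta(\bar Z)\big)-\beta\big([V,\bar Z]\big),\qquad \bar Z\in\Gamma(T^{0,1}).
\]
This is a first order differential operator with the same principal symbol as $V$. Directly from the definition,
\begin{equation}\label{eq:intertwine}
\db(Vh)=\Lie_V\db h .
\end{equation}
Sections of $T^{0,1}$ are complex CR vector fields with zero potential. In the strictly pseudoconvex case there are no others, by the following description from \cite[Section 2]{CE}. We include the short proof because we need formula \eqref{eq:Lie-nabla}.

\begin{lemma}\label{lem:potential}
Let $M$ be strictly pseudoconvex. The field $V=fT+gZ_1$ is a complex CR vector field if and only if $g=if_{\oneb}$ and
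\[
\nabla_{\oneb}\nabla_{\oneb}f-iA_{\oneb\oneb}f=0 .
\]
In that case
\begin{equation}\label{eq:Lie-nabla}
\Lie_V\beta=f\nabla_0\beta+if_{\oneb}\nabla_1\beta\qquad\text{for every }\beta=\db h .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:comm1} and \eqref{eq:comm2}, for every function $h$,
\[
\nabla_{\oneb}(Vh)-(f\nabla_0+g\nabla_1)\nabla_{\oneb}h=(f_{\oneb}+ig)\nabla_0h+(\nabla_{\oneb}g+A_{\oneb\oneb}f)\nabla_1h .
\]
The left hand side differs from $[Z_{\oneb},V]h$ by a multiple of $Z_{\oneb}h$. Hence $V$ is a complex CR vector field exactly when both coefficients on the right vanish, which is the first assertion. The second then follows from \eqref{eq:intertwine}.
\end{proof}

\section{An integral identity for eigenfunctions of the Kohn Laplacian}\label{sec:identity}

A complex CR vector field need not commute with $\db^*$, so it need not preserve the eigenspaces of $\Box^0$. The following relation survives.

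\begin{lemma}\label{lem:pairing}
Let $V$ be a complex CR vector field on a compact pseudoconvex CR $3$-manifold. Let $h$ be smooth with $\Box^0h=\mu h$, where $\mu>0$, and put $\beta=\mu^{-1/2}\db h$. Then $\Box^1\beta=\mu\beta$, $\|\beta\|=\|h\|$, and
\begin{equation}\label{eq:pairing}
\langle Vh,h\rangle=\langle\Lie_V\beta,\beta\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The first two statements are immediate. For the third, \eqref{eq:intertwine} gives
\[
\mu\langle Vh,h\rangle=\langle Vh,\db^*\db h\rangle=\langle\db(Vh),\db h\rangle=\langle\Lie_V\db h,\db h\rangle=\mu\langle\Lie_V\beta,\beta\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Subtracting a section of $T^{0,1}$ and using Lemma~\ref{lem:potential}, we may assume $V=fT+if_{\oneb}Z_1$. The eigenvalue equation gives
\[
\nabla_1\nabla_{\oneb}h=-\mu h,\qquad \nabla_1\beta=-\mu^{1/2}h,\qquad \nabla_{\oneb}\nabla_1\beta=-\mu\beta .
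\]
From \eqref{eq:comm1} we obtain
\[
-iVh=-\mu fh-f\nabla_{\oneb}\nabla_1h+f_{\oneb}\nabla_1h .
\]
Multiplying by $\bar h$ and integrating the middle term by parts,
\begin{equation}\label{eq:side0}
\langle-iVh,h\rangle=\int_M\big(f|\nabla_1h|^2-\mu f|h|^2+2f_{\oneb}\,\bar h\,\nabla_1h\big).
\end{equation}
Similarly, \eqref{eq:Lie-nabla} and \eqref{eq:comm3} give
\[
-i\Lie_V\beta=f\nabla_1\nabla_{\oneb}\beta+(\mu-R)f\beta-\mu^{1/2}f_{\oneb}h,
\]
and therefore
\begin{equation}\label{eq:side1}
\langle-i\Lie_V\beta,\beta\rangle=\int_M\big(-f|\nabla_{\oneb}\beta|^2-f_1\,\bar\beta\,\nabla_{\oneb}\beta+(\mu-R)f|\beta|^2-\mu^{1/2}f_{\oneb}\,h\bar\beta\big).
\end{equation}
The expressions \eqref{eq:side0} and \eqref{eq:side1} are equal by Lemma~\ref{lem:pairing}. Rearranging gives \eqref{eq:identity}.
\end{proof}

\section{Complex CR vector fields on embeddable CR manifolds}\label{sec:embedded}

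Let $M$ be a compact embeddable strictly pseudoconvex CR $3$-manifold. By \cite[Theorem 8.1]{Lempert95}, $M$ bounds a strictly pseudoconvex domain in a smooth projective surface. By \cite{KR}, smooth CR functions on $M$ extend holomorphically to this domain, smoothly up to the boundary. We pass to the Remmert reduction of a slightly larger domain. Then
\[
M=\partial\Omega,\qquad \Omega\Subset Y,
\]
where $Y$ is a normal Stein surface which is smooth near $M$, and CR functions still extend to $\Omega$. Let $\rho$ be a defining function which is negative in $\Omega$. Then $\theta=-i\partial\rho|_{TM}$ is a positive contact form.

A holomorphic vector field on a possibly singular surface is a derivation of its structure sheaf. In a local embedding it is the restriction of an ambient holomorphic field tangent to the surface, so it has a local flow by biholomorphisms. We say that a $(1,0)$-field $\xi$ \emph{points inward} if $\re(\xi\rho)<0$ on $M$.

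\begin{lemma}\label{lem:ambient}
There is a complex CR vector field $V$ on $M$ with $\re\theta(V)>0$ if and only if there is a holomorphic vector field $\xi$ on $\Omega$, smooth up to $M$, which points inward.
\end{lemma}

\begin{proof}
Taking $(1,0)$-parts identifies $\CC TM/T^{0,1}$ with $T^{1,0}Y|_M$. Suppose that $V$ and $\xi$ are related along $M$ by $\xi=iV^{1,0}$. Then
\[
\xi\rho=i\,\partial\rho(V)=-\theta(V),
\]
so the two sign conditions agree.

Let $\xi$ be given, choose a corresponding $V$, and let $z_1,z_2$ be holomorphic coordinates near a point of $M$. The functions $Vz_j=-i\xi z_j$ are CR. Hence $[V,\bar Z]z_j=0$ for every section $\bar Z$ of $T^{0,1}$, which means that $[V,\bar Z]$ lies in $T^{0,1}$.

Conversely, let $V$ be given. For $g\in\mathcal{O}(Y)$ the function $iVg$ is CR by \eqref{eq:intertwine}. Denote its holomorphic extension to $\Omega$ by $Dg$. For $g_0,g_1,g_2\in\mathcal{O}(Y)$ consider the holomorphic $2$-form
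\[
Dg_0\;dg_1\wedge dg_2+Dg_1\;dg_2\wedge dg_0+Dg_2\;dg_0\wedge dg_1
\]
on the regular part of $\Omega$. Along $M$ it is the contraction of $iV^{1,0}$ with $dg_0\wedge dg_1\wedge dg_2=0$. It therefore vanishes identically.

Near any regular point we may choose $g_1,g_2$ to be local coordinates, since $Y$ is Stein. The vanishing of the form above then says that $Dg_0=\xi g_0$ for all $g_0$, where
\[
\xi=Dg_1\,\frac{\partial}{\partial g_1}+Dg_2\,\frac{\partial}{\partial g_2}.
\]
This defines a holomorphic vector field on the regular part of $\Omega$, smooth up to $M$ and equal there to $iV^{1,0}$. Near a singular point, choose $g_1,\dots,g_N\in\mathcal{O}(Y)$ giving a local embedding. The components $\xi g_j=Dg_j$ are holomorphic, so $\xi$ extends across that point.
\end{proof}

If $\xi$ points inward, the flow $\phi_t$ of $\xi+\bar\xi$ is defined on $\overline\Omega$ for all $t\geq0$, and it maps $\overline\Omega$ into $\Omega$ for $t>0$. Each $\phi_t$ is a biholomorphism of $\Omega$ onto its image and a CR diffeomorphism of $M$ onto $\partial\phi_t(\Omega)$. We next record a standard property of such flows.

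\begin{proposition}\label{prop:contraction}
Let $\xi$ be as in Lemma~\ref{lem:ambient}. Then $\bigcap_{t\geq0}\phi_t(\overline\Omega)$ is a single point $p$, and $(x,t)\mapsto\phi_t(x)$ is a diffeomorphism of $M\times[0,\infty)$ onto $\overline\Omega\setminus\{p\}$.
\end{proposition}

\begin{proof}
Let $K$ denote the intersection. The sets $\phi_t(\overline\Omega)$ are compact, connected and decreasing, so $K$ is a nonempty compact connected subset of $\Omega$. Since $\phi_t$ is injective, $\phi_t(K)=K$.

For small complex $\tau$ the flow $\phi_\tau$ of $\xi$ is defined near $K$, with values in $\Omega$. For small real $s$ and small $t\geq0$ we have
\[
\phi_t(\phi_{is}(K))=\phi_{is}(\phi_t(K))=\phi_{is}(K).
\]
Iterating, we find $\phi_{is}(K)\subset\phi_t(\overline\Omega)$ for all $t\geq 0$, and so $\phi_{is}(K)\subset K$. Thus $K$ is invariant under $\phi_\tau$ for all small complex $\tau$, and the orbit of any point of $K$ extends to a holomorphic map $\CC\to K$. Holomorphic functions separate the points of $Y$, so this map is constant by Liouville's theorem. Hence $\xi$ vanishes on $K$. The zero set of $\xi$ does not meet $M$, so it is a compact analytic subset of a Stein space and is finite. As $K$ is connected, it is a point $p$.

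The map $(x,t)\mapsto\phi_t(x)$ is a local diffeomorphism by transversality. It is injective because no trajectory returns to $M$, and it misses the fixed point $p$. Given $y\neq p$, let $t$ be maximal with $y\in\phi_t(\overline\Omega)$. Then $\phi_t^{-1}(y)$ lies on $M$, since an interior point could be flowed backward a little further. This proves surjectivity.
\end{proof}

\section{A nonembeddable CR structure on the sphere}\label{sec:example}

On the unit sphere $S^3\subset\CC^2$ consider the real analytic map
\[
\Phi(w_1,w_2)=\big(w_1e^{2|w_2|^2},\;w_2e^{2|w_1|^2}\big).
\]
It commutes with the standard action of the $2$-torus. Write $\alpha_j=\arg w_j$, $s=|w_2|^2$ and $y=2s-1\in[-1,1]$, and put
\[
n_1=(1-s)(1-4s),\qquad n_2=s\big(1-4(1-s)\big).
\]
Then
\begin{equation}\label{eq:n}
n_1+n_2=2y^2-1,\qquad n_2-n_1=y,
\end{equation}
so $n_1$ and $n_2$ have no common zero. The form
\[
\theta=n_1\,d\alpha_1+n_2\,d\alpha_2=(1-4|w_2|^2)\im(\bar w_1dw_1)+(1-4|w_1|^2)\im(\bar w_2dw_2)
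\]
is real analytic on $S^3$.

\begin{lemma}\label{lem:example}
The map $\Phi$ is an immersion. The CR structure it induces on $S^3$ is strictly pseudoconvex, with contact distribution $\ker\theta$.
\end{lemma}

\begin{proof}
Put $x_j=\log|\Phi_j|$. For $0<s<1$ we compute
\begin{equation}\label{eq:dx}
dx_1=-\frac{n_2}{2s(1-s)}\,ds,\qquad dx_2=\frac{n_1}{2s(1-s)}\,ds .
\end{equation}
Since $\arg\Phi_j=\alpha_j$, it follows that $\Phi$ is an immersion there. Along $w_2=0$ we have $d\Phi=(dw_1,e^2dw_2)$, which is injective, and the circle $w_1=0$ is symmetric.

The $(1,0)$-covector $(n_1/\Phi_1)\,dz_1+(n_2/\Phi_2)\,dz_2$ along $\Phi$ extends smoothly and without zeros to all of $S^3$. By \eqref{eq:dx} its pullback is $i\theta$. Its real part thus annihilates the tangent space of the immersion, so its kernel is the complex tangent line. Hence $H=\ker\theta$.

Finally, let $\theta_0=(1-s)\,d\alpha_1+s\,d\alpha_2$ be the standard contact form. With primes denoting $d/ds$,
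\[
\theta\wedge d\theta=(n_1n_2'-n_2n_1')\,\theta_0\wedge d\theta_0=-(1+2y^2)\,\theta_0\wedge d\theta_0 .
\]
So the Levi form vanishes nowhere, and one of $\pm\theta$ is a positive contact form.
\end{proof}

\begin{proposition}\label{prop:example}
The smooth CR functions of this structure do not separate points.
\end{proposition}

\begin{proof}
The equation $\operatorname{artanh}y=2y$ has a root in $(0,1)$. For the corresponding $s\in(\frac12,1)$ we have $\sqrt{1-s}\,e^{2s}=\sqrt{s}\,e^{2(1-s)}$. Hence the distinct points $w=(\sqrt{1-s},\sqrt s)$ and $w'=(\sqrt s,\sqrt{1-s})$ satisfy $\Phi(w)=\Phi(w')$.

Let $h$ be a smooth CR function, and let $h=\sum_{j,k}h_{jk}$ be its uniformly convergent Fourier series for the torus action. The torus acts by CR automorphisms, so each $h_{jk}$ is CR. On $\{0<s<1\}$ the quotient $h_{jk}/(\Phi_1^j\Phi_2^k)$ is a CR function of $s$ alone. Since $\partial/\partial s$ lies in $H$, we have $\db s\neq0$ there, and the quotient is constant. It follows that $h_{jk}(w)=h_{jk}(w')$ for all $j,k$, and so $h(w)=h(w')$.
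\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a positive contact form. After multiplying the vector field by a constant we have $m=\min_M\re f>0$. Let $h$ be an eigenfunction of $\Box^0$ with $\|h\|=1$ and eigenvalue $\mu\in(0,1]$. It is smooth by (A). Let $\beta=\mu^{-1/2}\db h$, so that $\|\beta\|=1$, and set
\[
E=\big(\|\nabla_1h\|^2+\|\nabla_{\oneb}\beta\|^2\big)^{1/2}.
\]
We take real parts in \eqref{eq:identity} and apply the Cauchy-Schwarz inequality to get
\[
mE^2\leq\big(2+\sup|R|\big)\sup|f|+\sup|f_{\oneb}|+\big(2\sup|f_{\oneb}|+\sup|f_1|\big)E .
\]
Thus $E$ is bounded by a constant which depends on neither $h$ nor $\mu$. Also $\|\nabla_{\oneb}h\|^2=\mu\leq1$. By (B), all normalized eigenfunctions with eigenvalue in $(0,1]$ lie in one bounded subset of $H^{1/2}(M)$.

By Rellich's theorem this subset is relatively compact in $L^2(M)$, so it contains no infinite orthonormal sequence. In view of (A), the spectrum of $\Box^0$ meets $(0,1]$ in a finite set. Hence $\db$ has closed range, and $M$ is embeddable by (C).
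\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use the structure of Section~\ref{sec:example}, which is not embeddable by Proposition~\ref{prop:example}. The generators $\partial_{\alpha_1},\partial_{\alpha_2}$ of the torus action are infinitesimal CR automorphisms. For $\delta>0$,
\[
V_\delta=-\delta(\partial_{\alpha_1}+\partial_{\alpha_2})+i(\partial_{\alpha_2}-\partial_{\alpha_1})
\]
is therefore a complex CR vector field. By \eqref{eq:n} its potential is
\[
f=\delta(1-2y^2)+iy,
\]
which has no zeros. Since $2y^2-1\leq|y|$ on $[-1,1]$, we have $\re f\geq-\delta\,|\im f|$. So the aperture of $V_\delta$ is at most $\pi+2\arctan\delta$, and it remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Lemma~\ref{lem:ambient} shows that (ii) implies (i). Assume (i). By Theorem~\ref{thm:main}, $M$ is embeddable, so we obtain $\Omega$, $\xi$, $\phi_t$ and $p$ as in Section~\ref{sec:embedded}. By Proposition~\ref{prop:contraction} the domains $\Omega_t=\phi_t(\Omega)$ form a neighborhood basis of $p$. For $t>0$ the boundary of $\Omega_t$ is CR equivalent to $M$, and $\xi$ is holomorphic near $\overline{\Omega_t}$. Since $\phi_t$ preserves $\xi$, this field points inward along $\partial\Omega_t$.

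The map $\phi_1$ is a contracting automorphism of the normal surface germ $(\Omega,p)$. By the theorem of Favre and Ruggiero \cite{FR}, a normal surface germ with a contracting automorphism is weighted homogeneous. For large $t$ the set $\overline{\Omega_t}$ lies in a neighborhood of $p$ on which this identification is defined, and (ii) follows.

Suppose now that $M$ is simply connected. Then so is $\Omega_t\setminus\{p\}\cong M\times(t,\infty)$. Choose conical neighborhoods $N'\subset N$ of $p$ and a time $t$ with $N'\subset\Omega_t\subset N$. The inclusion $N'\setminus\{p\}\subset N\setminus\{p\}$ is a homotopy equivalence and factors through $\Omega_t\setminus\{p\}$. Hence the link of $p$ is simply connected. By Mumford's theorem \cite{Mumford}, a normal surface point with simply connected link is smooth. Thus $\overline{\Omega_t}$ lies in a coordinate ball for large $t$.
\end{proof}

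\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Sufficiency is Theorem~\ref{thm:main}. For necessity we use Lempert's stability theorem \cite{Lempert94}. It states that an embeddable CR structure sufficiently $C^\infty$ close to that of a compact strictly pseudoconvex hypersurface in $\CC^2$ is induced by an embedding close to the inclusion. In our case the image is again transverse to the radial field, so $-(z_1\partial_{z_1}+z_2\partial_{z_2})$ points inward along it. Now apply Lemma~\ref{lem:ambient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite-type}]
Normalize $V$ so that $\re\theta(V)>0$, with $\theta$ positive. For $q=0,1$ let $\mathcal{H}^q$ be the spectral subspace of $\Box^q$ for the interval $[0,1]$. If $v\in\mathcal{H}^q$, then $(\Box^q)^kv\in L^2$ for every $k$. Repeated use of (D) gives
\begin{equation}\label{eq:WF}
\operatorname{WF}(v)\subset\Sigma^+\ \text{ for }v\in\mathcal{H}^0,\qquad \operatorname{WF}(v)\subset\Sigma^-\ \text{ for }v\in\mathcal{H}^1 .
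\end{equation}

We first obtain a substitute for (A). Let $0<\delta<1$ and let $h$ lie in the spectral subspace of $\Box^0$ for $[\delta,1]$. Then $h=\db^*\gamma$, where $\gamma=\db(\Box^0)^{-1}h$ belongs to $\mathcal{H}^1$. By \eqref{eq:WF}, $\operatorname{WF}(h)\subset\Sigma^+\cap\Sigma^-=\emptyset$. This spectral subspace is therefore a closed subspace of $L^2$ consisting of smooth functions. It is finite dimensional by the closed graph theorem and Rellich's theorem. So the spectrum of $\Box^0$ in $(0,1]$ consists of eigenvalues with smooth eigenfunctions.

The function $\re\eta(V)$ on $T^*M\setminus0$ is positive on $\Sigma^+$ and negative on $\Sigma^-$. We may therefore choose classical pseudodifferential operators $B_0$ on functions and $B_1$ on $(0,1)$-forms, both of order $1/2$, with the following properties. The microsupport of $B_0$ is disjoint from $\Sigma^+$, that of $B_1$ is disjoint from $\Sigma^-$, and for some $c_0>0$ their principal symbols satisfy
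\[
\re\eta(V)+|b_0(\eta)|^2\geq c_0|\eta|,\qquad -\re\eta(V)+|b_1(\eta)|^2\geq c_0|\eta| .
\]
By \eqref{eq:WF}, $B_q$ maps $\mathcal{H}^q$ into $C^\infty$. By the closed graph theorem it is bounded from $\mathcal{H}^q$ to $L^2$. For smooth $h$ and $\beta$, G\aa rding's inequality gives constants $c,C>0$ with
\begin{align*}
\re\langle-iVh,h\rangle+\|B_0h\|^2&\geq c\|h\|_{1/2}^2-C\|h\|^2,\\
-\re\langle-i\Lie_V\beta,\beta\rangle+\|B_1\beta\|^2&\geq c\|\beta\|_{1/2}^2-C\|\beta\|^2 .
\end{align*}

Now let $h$ be a normalized eigenfunction of $\Box^0$ with eigenvalue $\mu\in(0,1]$, and let $\beta=\mu^{-1/2}\db h$. Then $h\in\mathcal{H}^0$ and $\beta\in\mathcal{H}^1$ are unit vectors. When the two inequalities are added, their first terms cancel by Lemma~\ref{lem:pairing}. Hence $\|h\|_{1/2}$ is bounded independently of $h$ and $\mu$. By Rellich's theorem $\Box^0$ has only finitely many eigenvalues in $(0,1]$, so $\db$ has closed range. Christ's theorem \cite{Christ89} now shows that $M$ is embeddable.
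\end{proof}

\end{document}
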